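# Persistent alternation of thin and thick domains in sheared binary fluid mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier-Stokes and convection-diffusion equations for a symmetric binary mixture in an unbounded shear flow. Simulations have shown domains of two thicknesses which prevail in turn, but could not establish whether this alternation can last. We prove that it can. For every shear rate and every viscosity there are layered solutions in which each fluid forms domains of two thicknesses, and the fraction of thin domains alternates forever between $\lambda^{-2}\simeq0.38$ and $2\lambda^{-2}\simeq0.76$, where $\lambda$ is the golden mean. The ratio of consecutive switching times tends to $\lambda$, and the mean thickness is $\ln t$ times an explicit sawtooth. No closure approximation is made. The initial layers follow a Fibonacci sequence, and the cycle attracts an open set of layered initial states. Quenches from a random state are not covered.

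## 1 Introduction

A shear flow stretches the domains of a phase separating mixture and aligns them with the flow (for a review see Onuki 1997). Corberi *et al.* (1998) integrated numerically a self-consistent, large-$N$ approximation of the diffusive dynamics and found oscillations periodic in the logarithm of time. Simulations of the scalar model related them to domains of two thicknesses which prevail alternately (Corberi *et al.* 1999, 2000). Lamura & Gonnella (2001) found the same two scales in lattice Boltzmann simulations at low viscosity. They observed one passage from thin to thick domains before finite-size effects appeared, and asked whether the alternation is a transient.

Later work has not settled this question for the scalar equations. Rapapa & Bray (1999) obtained a scaling solution of the large-$N$ model without oscillations, and regarded these as preasymptotic. Berthier (2001) measured, without hydrodynamics, a roughly constant thickness and a length growing linearly with time. Larger simulations with inertia reached steady states with domains of finite size (Stansell *et al.* 2006, Stratford *et al.* 2007), while Fielding (2008) found no such states without inertia.

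The purpose of this paper is to prove that the full equations, at any viscosity, have solutions in which the alternation never ends. We determine their period, the two thicknesses and their abundances. To our knowledge no such result was available for the scalar model, with or without hydrodynamics. The solutions are stacks of flat layers tilted with respect to the flow.

Several ingredients have earlier sources. Sheared lamellae with a time-dependent wave vector were used for copolymers by Drolet *et al.* (1999). The logarithmic coarsening of layers at rest and the equations of motion of their interfaces go back to Langer (1971), Kawasaki & Ohta (1982) and Kawakatsu & Munakata (1985). Slow motion of finitely many separated interfaces was proved by Bates & Xun (1994, 1995) and Scholtes & Westdickenberg (2018). Eckmann & Rougemont (1998) treated coarsening on the infinite line for a non-conserved field. It is also well known that substitution sequences produce log-periodic amplitudes (Karevski & Turban 1996, Sornette 1998). What we add is a pattern which reproduces itself stably under the conserved dynamics, and estimates which follow infinitely many interfaces through infinitely many generations of collapses.

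The paper is organized as follows. Section 2 introduces the model and its layered solutions. Section 3 constructs the pattern. Section 4 contains the results on phase separation, and section 5 the conclusions. The estimates are proved in the Appendix.

## 2 The model

*Free energy and equations of motion.* We use the free energy of Lamura & Gonnella (2001) for a deep quench,

$$\mathcal F=\int d\mathbf r\,\Big[W(\varphi)+\tfrac12(\nabla\varphi)^2\Big],\qquad W(\varphi)=\tfrac14(1-\varphi^2)^2 .\tag{1}$$

The chemical potential is $\mu=\varphi^3-\varphi-\nabla^2\varphi$. The equilibrium interface, or kink, has profile $\pm\tanh(z/\sqrt2)$ and tension $\sigma=2\sqrt2/3$. With unit density and mobility,

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p_0-\varphi\nabla\mu+\nu\nabla^2\mathbf u,\qquad\nabla\cdot\mathbf u=0,\tag{2}$$

$$\partial_t\varphi+\mathbf u\cdot\nabla\varphi=\nabla^2\mu .\tag{3}$$

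*Layered solutions.* Let $\gamma>0$ be the shear rate and set

$$\mathbf u=\gamma y\,\mathbf e_x,\qquad\varphi=f(\xi,t),\qquad\xi=x-\gamma ty .$$

The distance normal to the layers is $z=\xi/K$, where $K(t)=(1+\gamma^2t^2)^{1/2}$. A prime denotes $\partial_z=K\partial_\xi$, and a dot denotes $\partial_t$ at fixed $\xi$.

Since $\varphi$ and $\mu$ depend on position only through $\xi$, the force $\varphi\nabla\mu$ is a gradient and is balanced by the pressure. Thus (2) holds exactly for every $\nu$, and (3) becomes

$$\dot f=\mu'',\qquad\mu=f^3-f-f''.\tag{4}$$

We also use the primitive $M$ of $f$, normalized so that

$$\partial_\xi M=f,\qquad\dot M=K\mu'.\tag{5}$$

A layer carried by the flow keeps its *width*, measured in $\xi$. Its *thickness*, measured in $z$, decreases as $1/K$.

## 3 A self-reproducing pattern

*Levels.* For sharp interfaces $M$ is a *zigzag*, that is, a continuous function with slopes $\pm1$. On the $i$-th domain, where $f=\varsigma_i=\pm1$, we write it as $\varsigma_i(\xi-2h_i)$ and call $h_i$ the *level* of the domain. By continuity, the interface between domains $i$ and $i+1$ lies at $h_i+h_{i+1}$. The width of domain $i$ is therefore $h_{i+1}-h_{i-1}$.

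*Elimination of a domain.* Let the two neighbours of a domain have widths $r_1,r_2$ and levels $y_1<y_2$. To *eliminate* the domain is to replace it and its neighbours by a single domain of level

$$y=\frac{r_1y_1+r_2y_2}{r_1+r_2},\tag{6}$$

leaving all other levels unchanged. Its mass then goes to the two nearest domains of the same fluid, in inverse proportion to their distances. This is the rule suggested by the kink equations of Kawakatsu & Munakata (1985). We derive it from (4) in the Appendix.

*The Fibonacci pattern.* Let $\lambda=(1+\sqrt5)/2$, and let $S$ be the substitution $X\to YX$, $Y\to X$. Choose two-sided Fibonacci words $A_0,A_1,\dots$ with $A_n=S(A_{n+1})$. In each of them $YY$ never occurs, and $X$ and $Y$ have uniform frequencies in the ratio $\lambda:1$ (see Queffélec 1987).

Given $A_n$ and a length $d_n=\lambda^nd_0$, we use four types of domain, with widths

$$p=d_n,\qquad q=\lambda d_n,\qquad r=\tfrac12\lambda^2d_n,\qquad s=\lambda d_n .\tag{7}$$

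Types $p,q$ belong to one fluid and types $r,s$ to the other. Each letter $X$ stands for the *block* $r\,p\,r$ and each $Y$ for the block $s$. A $q$-domain is placed between any two consecutive blocks.

Now eliminate all the $p$-domains. Each block $X$ becomes a single domain of width $2r=\lambda q$, and each $q$-domain gains $p/2$ from every adjacent $X$. Between two consecutive letters $X$ there are two possibilities.

- If they are adjacent, there remains one domain, of width $q+p=\lambda s$.
- If they enclose a $Y$, there remain three domains, of widths $q+p/2=\lambda r$, $s=\lambda p$ and $q+p/2=\lambda r$.

These are blocks $Y$ and $X$ on the scale $d_{n+1}$, and they spell $A_{n+1}$. The pattern is thus reproduced, enlarged by $\lambda$ and with the two fluids exchanged. We call the resulting zigzags $Z_0,Z_1,\dots$.

For every $\lambda$ letters $X$ and one letter $Y$, each fluid has $2\lambda+1=\lambda^3$ domains, of total width $(3\lambda+1)d_n$. Hence the mixture is 50:50 and the mean width is $\sqrt5\,d_n/\lambda$. If the $p$-domains of $Z_0$ have $\varphi=+1$, the domains of this fluid are as follows.

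| Generation | Thin width | Thick width | Fraction of thin domains |
|---|---|---|---|
| $n$ even | $d_n$ | $\lambda d_n$ | $\lambda^{-2}\simeq0.382$ |
| $n$ odd | $\lambda^2d_n/2$ | $\lambda d_n$ | $2\lambda^{-2}\simeq0.764$ |

For the other fluid the rows are exchanged.

*Stability of the pattern.* Suppose that the levels of a zigzag differ from those of $Z_n$ by at most $a_1d_n$ for types $p,q$, and by at most $a_2d_n$ for types $r,s$. We call $a=\max(a_1,\frac32a_2)$ its *deviation*, and assume $a\le1/100$.

In a block $X$ we have $|r_1-r_2|\le4a_1d_n$ and $r_1+r_2\ge(\lambda^2-2a_1)d_n$. The error of the level (6) is therefore at most

$$\Big(a_2+\frac{2a_1}{\lambda^2-2a_1}\Big)d_n\le(a_2+0.8\,a_1)\,d_n .$$

After elimination, $(a_1,a_2)$ can thus be replaced by $\big((a_2+0.8a_1)/\lambda,\ a_1/\lambda\big)$. It follows that

$$a_{\rm new}\le0.93\,a .\tag{8}$$

## 4 Phase separation under shear

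Two interfaces at distance $L$ interact with strength $e^{-\sqrt2L}$. This suggests introducing a critical thickness and a phase,

$$\ell(t)=\frac{\ln t}{\sqrt2},\qquad\theta(t)=\log_\lambda\frac{K(t)\ell(t)}{d_0}.\tag{9}$$

The $p$-domains of $Z_n$ have thickness $\lambda^{n-\theta}\ell$, which is critical at $\theta=n$. Let $T_n$ be the time at which it equals $\frac32\ell$. The initial time $T_0$ fixes $d_0$ and the initial slope $1/(\gamma T_0)$ of the layers.

We say that $f(\cdot,T_n)$ is *prepared near a zigzag $Z$* if it is smooth with bounded derivatives and the following hold, with $K$ and $\ell$ evaluated at $T_n$.

1. The deviation of $Z$ from $Z_n$ is at most $1/100$.
2. $\sup|M-Z|\le K\ell^{0.7}$.
3. The free energy $\int(W+f'^2/2)\,dz$ between the midpoints of any two consecutive domains of $Z$ is at most $\sigma+\ell^{-1/5}$.

For instance, one may shift every level of $Z_0$ independently by up to $d_0/150$ and place a kink at each interface. One may then add to $M$ any smooth function with bounded derivatives which is uniformly small together with its first two derivatives. In this sense the prepared states contain an open set.

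**Theorem.** *Let $\gamma>0$ and $\nu\ge0$, and let $T_0$ be sufficiently large, depending only on $\gamma$. If $f(\cdot,T_0)$ is prepared, the layered solution of (2)-(3) exists for all $t\ge T_0$. Fix $0<\delta<1/2$. As $n\to\infty$, uniformly for*

$$n-1+\delta\le\theta(t)\le n-\delta,$$

*one has $\sup|M-Z_n|/d_n\to0$. At these times the free energy between the midpoints of consecutive domains of $Z_n$ tends to $\sigma$, uniformly in space.*

The last statement excludes additional layers, however thin. It implies that $f$ is uniformly close to a sequence of kinks, one near each corner of $Z_n$. The theorem rests on the following description of one generation.

**Proposition.** *Let $T_n$ be large and let $f(\cdot,T_n)$ be prepared near $Z$, of deviation $a$. Let $\tilde Z$ be obtained from $Z$ by eliminating its $p$-domains.*

*(i) The solution exists up to $T_{n+1}$, and is then prepared near a zigzag whose levels are within $o(d_n)$ of those of $\tilde Z$.*

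*(ii) Fix $0<\delta<1/2$, suppose $a\le\delta/10$, and let $T_n\le t\le T_{n+1}$. Then $M=Z+o(d_n)$ for $\theta\le n-\delta$, and $M=\tilde Z+o(d_n)$ for $\theta\ge n+\delta$. In both cases the free energy of each interface is $\sigma+o(1)$.*

*The errors refer to $T_n\to\infty$ and are uniform in space and in the prepared state.*

*Proof of the Theorem.* Part (i) can be iterated. By (8), the deviation at $T_{n+1}$ is at most $0.93$ times that at $T_n$, plus a term tending to zero. It therefore tends to zero. Part (ii), applied to generations $n-1$ and $n$, gives the assertion. ∎

*Period and domain sizes.* By the table of section 3, thin and thick domains of each fluid prevail in turn, indefinitely. Since

$$\theta=\frac{\ln t+\ln\ln t}{\ln\lambda}+\text{const}+o(1),$$

the ratio of consecutive switching times tends to $\lambda$. A full cycle of the abundances has asymptotic period $2\ln\lambda$ in $\ln t$, whatever the values of $\gamma$ and $\nu$.

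Let $R_x$ and $R_y$ be the mean distances between interfaces along the two axes. Away from integer values of $\theta$,

$$R_y\simeq\frac{\sqrt5}{\lambda}\,\lambda^{\lceil\theta\rceil-\theta}\,\frac{\ln t}{\sqrt2},\qquad R_x=\gamma t\,R_y ,\tag{10}$$

where $\simeq$ means that the ratio tends to one. Each interface contributes $\sigma+o(1)$ to $\int f'^2dz$, by (A3) below. The excess viscosity (Onuki 1987) is therefore

$$\Delta\eta=-\frac1\gamma\langle\partial_x\varphi\,\partial_y\varphi\rangle=\frac{t}{K^2}\langle f'^2\rangle\simeq\frac{\sigma}{\gamma^2t\,R_y}.\tag{11}$$

If a spatial average does not exist, these formulas hold for its upper and lower limits. At each switch $R_y$ rises, and $\Delta\eta$ falls, by the factor $\lambda$. The oscillations are not damped.

The growth exponents satisfy $\alpha_x=\alpha_y+1$, as proposed by Corberi *et al.* (1999), but with $\alpha_y=0$. This resembles the laws measured by Berthier (2001) and the slope $1.1$ found for $R_x$ by Lamura & Gonnella (2001), although their domains were not flat layers.

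*Physical picture.* The flow thins all layers at the same relative rate. When the thinnest reach $\ell(t)$ they evaporate, their neighbours merge, and their mass thickens the nearest layers of the same fluid. A new class of thinnest layers is left, which becomes critical after a further strain by the factor $\lambda$. Inequality (8) explains why the collapses are cooperative: differences between layers of the same class shrink, relative to their size, in each generation.

## 5 Conclusions

We have shown that the alternation of two domain thicknesses under shear need not be a transient. The Navier-Stokes and convection-diffusion equations have solutions in which it continues forever with constant amplitude, at every viscosity. The cycle is attracting within the class of layered states, and its period, thickness ratios and abundances are explicit.

The result has limits. The hierarchical order is present in the initial state, and the golden mean comes from that order. The viscosity drops out because flat layers do not disturb the flow. We have not proved stability against perturbations which vary along the layers, and these could rupture a layer before it evaporates. The time $T_0$ required by the proof is large and has not been estimated. The theorem therefore does not decide the fate of a random quench, and it does not conflict with the steady states found in simulations of such quenches.

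## Appendix

We prove the Proposition. Put $T=T_n$ and $\ell=\ell(T)$. By symmetry we may take the $p$-domains positive. We divide $\xi$, $M$, the levels, $d_n$ and $K$ by $K(T)$. Equations (4) and (5) keep their form, and on $[T,T_{n+1}]\subset[T,2T]$

$$1\le K\le\lambda,\qquad0\le\dot K/K\le1/T,\qquad d:=d_n=\tfrac32\ell .$$

We set

$$b=\ell^{3/4},\qquad\kappa=\ell^{-1/10},\qquad\varepsilon=T^{-1.1}.$$

The symbol $\lesssim$ hides constants independent of $T$, of the solution and of position.

Equation (4) is semilinear parabolic. Its solution exists, with bounded derivatives, as long as $f$ is bounded. The local quantities below are therefore continuous in time, uniformly in space.

*Identities.* Define

$$e=W+\tfrac12f'^2,\quad P=W-\tfrac12f'^2,\quad U=\frac MK,\quad\beta_\pm=f'\pm\frac{1-f^2}{\sqrt2},\quad\Theta(f)=\int_1^f\frac{1-v^2}{\sqrt2}\,dv .$$

Then $U'=f$, $P=-\beta_+\beta_-/2$ and $\Theta(-1)=-\sigma$. Direct computation gives

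$$(\mu f-P)'=f\mu',\tag{A1}$$

$$\big(\beta_\pm e^{\pm\sqrt2U}\big)'=-\mu\,e^{\pm\sqrt2U},\tag{A2}$$

$$e=\tfrac12\beta_\pm^2\mp\Theta(f)'.\tag{A3}$$

The last is the decomposition of Bogomolny (1976). We associate $\beta_-$ with an increasing interface and $\beta_+$ with a decreasing one, and write simply $\beta$. By (A3), an interface of energy $\sigma+o(1)$ has $\int\beta^2dz=o(1)$, and is uniformly close to a kink.

*Cells and a priori bounds.* A superscript $\circ$ denotes a level of $Z_n$. We call a zigzag *admissible* if its levels of types $p,q,s$ are within $d/50$ of those of $Z_n$, and in each block $X$

$$y_1^\circ-d/50\le y_1\le y_2\le y_2^\circ+d/50 .$$

Its $r$-domains are always thicker than $1.17\ell$, and its $q$- and $s$-domains thicker than $1.46\ell$. We call these three types *wide*.

Each wide domain has a *core*: a fixed $\xi$-interval of length $d/10$ which lies inside it, at distance $\gtrsim\ell$ from its ends, for all admissible zigzags. Its *measured level* $h_i(t)$ is the average of $(\xi-\varsigma_iM)/2$ over the core.

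Number the blocks by $j$. The smooth weight $w_j$ equals one on block $j$ and on the two adjacent $q$-domains, except on a *ramp* at the far end of each, beyond which it vanishes. Let $\zeta(t)$ be the position of that far end, computed as the sum of two measured levels. As a function of the $\xi$-distance from $\zeta$ into the $q$-domain, $w_j$ is

- zero up to $10b$;
- convex on $[10b,20b]$, with $|w_j''|\lesssim1/(b\ell)$;
- concave afterwards, with $|w_j''|\lesssim\ell^{-2}$, and equal to one from $\ell/4$ on.

In particular $|w_j'|\lesssim1/\ell$. The *plateaus* $\{w_j=1\}$ cover the line, with overlaps of length $\gtrsim\ell$. Put

$$E_j=\int\big[w_je+|w_j'|\,\Theta(f)\big]dz,\qquad D_j=\int w_j\mu'^2dz,$$

$$\mathcal D_j=\sum_{|j'-j|\le2}D_{j'},\qquad\Omega_j=(\ell\mathcal D_j)^{1/2}+\varepsilon .$$

By (5), the measured levels near block $j$, and hence $\zeta$, have speed $\lesssim(\mathcal D_j/\ell)^{1/2}$.

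For a block $X$, let the *release time* $t_j$ be the first time at which $E_j=4\sigma-\kappa$. Set $N_j(t)=4$ for such a block up to $t_j$, and $N_j=2$ in all other cases. Preparedness gives $|E_j(T)-N_j\sigma|\le\kappa/4$.

We work on the maximal time interval on which the following hold for all $j$.

- **(B1)** $\int w_je\,dz\le5\sigma$, and $M$ is within $b$ of an admissible zigzag.
- **(B2)** $E_j(t_2)-E_j(t_1)+\int_{t_1}^{t_2}D_j\,dt\le\kappa/4$ whenever $t_1<t_2$.
- **(B3)** Up to $t_j$, the measured level of the $p$-domain, defined in the next paragraph, is within $d/50$ of its value in $Z_n$.

We shall recover each bound with a uniform margin. By continuity they then hold up to $T_{n+1}$.

By (B1), $f$ is bounded, and in a wide domain it has the wrong sign on a set of measure $O(b)$. Thus the second term of $E_j$ is $O(\ell^{-1/4})$. Also, every subinterval of length $\gtrsim\ell$ of a wide domain contains a point where $f=\varsigma_i+O(\ell^{-1/2})$.

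*Counting the interfaces.* Take an interval of length $L\in[1,\ell]$ in plateau $j$. By the energy bound, a smooth average of $\mu$ over it is $O(L^{-1/2})$, and at some point $|P|\le e\lesssim1/L$. The Cauchy-Schwarz inequality and (A1) give $|\mu|+|P|\lesssim L^{-1/2}+(LD_j)^{1/2}$. Choosing $L$, we obtain on the plateau

$$|\mu|\lesssim1+D_j^{1/2},\qquad\text{and}\qquad|\mu|+|P|\lesssim D_j^{1/4}+\ell^{-1/2}\quad\text{if }D_j\le1 .\tag{A4}$$

Suppose $D_j\le\kappa$. At a zero of $f$ we have $|f'|=1/\sqrt2+O(|P|)$, and at an extremum $W=P$. Thus $f$ is uniformly close to a sequence of widely separated kinks. By (A3), each zero carries energy at least $\sigma-O(\sup|P|+1/\ell)$.

We count zeros between two points where $f=1+O(\ell^{-1/2})$, chosen in the outer thirds of the two overlaps. These intervals cover the line, and the count is even and at least two. If $N_j=2$, then (B2) gives $E_j\le4\sigma-3\kappa/4$. If in addition $D_j\le\kappa^5$, four zeros would require $E_j\ge4\sigma-O(\kappa^{5/4})$. So there are exactly two.

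Before release, (B2) gives

$$\int_T^{t_j}D_j\,dt\le2\kappa .\tag{A5}$$

On any time interval where $D_j>\kappa$ we then have $\int D_j^{1/2}dt\le2\kappa^{1/2}$. By (5), $M$ changes by $o(1)$ in $L^2$ on the plateau. Since $f'$ is bounded in $L^2$, interpolation shows that $f$ changes by $o(1)$ uniformly.

Hence $f$ is close to widely separated kinks at all times up to $t_j$. The four initial kinks persist by continuity, and the energy leaves no room for others. We define their positions as the zeros of the convolution of $f$ with a fixed even bump function. By (4), their speeds are $\lesssim D_j^{1/2}$. The measured level of the $p$-domain is the position of its left kink minus the measured level $y_1$.

Call a time *regular* for $j$ if $\mathcal D_j\le\kappa^5$. At such a time each of the five cells has exactly $N_{j'}$ zeros. By (B1) and (B3), the wide domains between these zeros satisfy the thickness bounds above, up to $O(b)$.

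*The chemical potential.* First let the time be arbitrary. Consider a corner $z_0$ of the admissible zigzag between a $q$-domain and a block. Integrate (A2) between points at distance $1.15\ell+O(1)$ on either side, chosen so that $|\beta|\lesssim1$.

Normalize the weight $e^{\pm\sqrt2U}$ to have maximum one. It has integral $\gtrsim1$ and decays exponentially beyond a distance $O(b)$ from $z_0$. The boundary terms are $O(\varepsilon)$, so the weighted mean of $\mu$ is $O(\varepsilon)$. For the corners in plateaus $j$ and $j\pm1$, and $z$ in these plateaus, it follows that

$$|\mu(z)|\lesssim\big[(|z-z_0|+b)\mathcal D_j\big]^{1/2}+\varepsilon\lesssim\Omega_j .\tag{A6}$$

Now let the time be regular. Within a domain $(1-|f|)^2\le4W$, so

$$|U(z_1)-U(z_2)|\ge|z_1-z_2|-O(|z_1-z_2|^{1/2}).$$

The kernel $e^{-\sqrt2|U(z_1)-U(z_2)|}$ therefore decays exponentially. For each domain put $\Pi=e^{-\sqrt2|\Delta U|}$, where $\Delta U$ is the change of $U$ across it. For wide domains $\Pi\le\varepsilon$.

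Integrating (A2) over the two domains adjacent to an increasing zero $z_i$ gives

$$\int\mu\,e^{-\sqrt2|U-U(z_i)|}dz=\sqrt2\,(\Pi_{\rm right}-\Pi_{\rm left}),\tag{A7}$$

with relative error $O(\sup|P|)$ in each term on the right. The sign is reversed for a decreasing zero. In particular, $\Pi\lesssim\Omega_j$ for a $p$-domain.

Integrating instead from the far end $z_{\rm far}$ of either domain gives, for the $\beta$ of that zero,

$$|\beta(z)|\lesssim\Omega_j+e^{-\sqrt2|U(z)-U(z_{\rm far})|}.\tag{A8}$$

Cut each domain where $U$ takes its middle value. There both $\beta_\pm$, and hence $1-f^2$, are $O(\Omega_j+\Pi^{1/2})$. Starting from the cut in a $q$-domain, (A1) and (A4) give $|P|\lesssim\Omega_j$. Using (A3) between consecutive cuts, and from the outer cuts through the ramps, we obtain

$$|E_j-N_j\sigma|\lesssim\Omega_j+\ell\,\Omega_j^2 .\tag{A9}$$

At non-regular times (A9) holds trivially.

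*Local energy balance.* We drop the index $j$. Differentiating with (4) and integrating by parts gives

$$\frac d{dt}\int we\,dz=-D+\int\Big[\tfrac12w''\mu^2+\dot w\,e-w'f'\mu''-\frac{\dot K}KwP\Big]dz .$$

On each ramp, the derivative of the second term of $E$ replaces $e$ by $\beta^2/2$ and $f'$ by $\beta$. Here $\beta$ belongs to the interface at the foot of the ramp. Thus

$$\dot E=-D+\int\Big[\tfrac12w''\mu^2+\tfrac12\dot w\beta^2+(w'\beta)'\mu'-\frac{\dot K}KwP\Big]dz .\tag{A10}$$

The positive part of $w''$ has integral $O(1/\ell)$ and lies within $O(b)$ of a corner. By (A6), the first term of the integral is at most $O(\ell^{-1/4}\mathcal D+\varepsilon^2)$.

For the next two terms we use $|\dot w|\lesssim\mathcal D^{1/2}\ell^{-3/2}$ and $\|\beta\|_2\lesssim1$, with norms taken on the ramps. At a regular time the ramp is farther than $1.2\ell$ from $z_{\rm far}$, so (A8) gives $|\beta|\lesssim\Omega$. Differentiating (A2) gives

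$$\beta''\pm\sqrt2f\beta'=-\mu'\mp\sqrt2f'\beta .$$

Integration from $z_{\rm far}$ with the same decaying kernel yields $\|\beta'\|_2\lesssim\Omega$. Both terms are then $O(\Omega\mathcal D^{1/2}/\ell)$. The last term of (A10) is $O(\ell\Omega/T)$.

At a non-regular time, (A2) and (A4) give $\|\beta'\|_2\lesssim\ell^{1/2}(1+\mathcal D^{1/2})$. The last three terms are then $O(\ell^{-1/2}(\mathcal D^{1/2}+\mathcal D)+1/T)$, while $\mathcal D^{1/2}\ge\ell^{-1/4}$.

In both cases

$$\dot E_j\le-D_j+C\ell^{-1/4}\mathcal D_j+C\ell^4T^{-2}.\tag{A11}$$

Integrating and taking the supremum over $j$ gives $\sup_j\int D_j\,dt\lesssim1$. Hence (B2) holds with $O(\ell^{-1/4})$ in place of $\kappa/4$.

*Length of the trajectory.* Fix $j$. Let $E^*$, $D^*$, $N^*$ be the sums of $E_{j'}$, $D_{j'}$, $N_{j'}$ with weights $2^{-|j'-j|}$. We use an argument of the type of Łojasiewicz (1963). By (A11), the function $G=E^*-C\ell^4(t-T)/T^2$ satisfies $\dot G\le-D^*/2$ for a suitable $C$.

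Let $\ell^4/T\le\alpha\le1/2$. When $D^*\le\alpha^2$, (A9) places $G$ within $O(\ell^{1/2}\alpha+\ell^2\alpha^2)$ of $\sigma N^*$. Each $N_{j'}$ changes at most once. Up to an error $O(\alpha)$, $N^*$ therefore takes only $O(\ln(1/\alpha))$ values. Since $G$ is monotone, the integral of $|\dot G|$ over a set of times equals the measure of its image. Thus

$$\int_{\{D^*\le\alpha^2\}}D^*dt\lesssim(\ell^{1/2}\alpha+\ell^2\alpha^2)\ln(1/\alpha).$$

Sum over dyadic $\alpha$, using $\int D^*dt\lesssim1$ above this range and the length of the time interval below it. This gives

$$\int(D^*)^{1/2}dt\lesssim\ell^4 .\tag{A12}$$

Call a time *quiet* if $D^*\le\ell^{-100}$, and *active* otherwise. The active times have measure $O(\ell^{100})$. The same dyadic sum shows that the set $\{D^*>\ell^{-3}\}$ has measure $O(\ell^2\ln^2\ell)$. The remaining active times contribute $O(\ell^{1/2}\ln^2\ell)$ to (A12). The Cauchy-Schwarz inequality and (A5) now give, for $|j'-j|\le10$,

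$$\int_{\rm active}(D^*)^{1/2}dt\lesssim\ell\ln\ell,\qquad\int_{{\rm active},\ t<t_{j'}}D_{j'}^{1/2}\,dt\lesssim\ell^{0.96}.\tag{A13}$$

*Motion of the levels.* We work in the window $|j'-j|\le10$. A quiet time is regular there, and $\Omega,\Pi\lesssim\ell^{-49}$. In particular, the width $L_i$ of a $p$-domain is $\gtrsim\ln\ell$.

By (A8), $|\beta|\lesssim\ell^{-24}$ between each zero and the adjacent cuts. Integrating $f'=\pm(1-f^2)/\sqrt2+\beta$ outwards from the zero shows that $f$ is within $O(\ell^{-24})$ of a kink. Therefore

$$M=M_h+O(\ell^{-23}).$$

Here $M_h$ is the zigzag with the measured levels, with each corner $\pm|\xi-\xi_i|$ rounded to $\pm\sqrt2K\ln[2\cosh((\xi-\xi_i)/\sqrt2K)]$. After release, $y_1$ and $y_2$ agree to this accuracy and describe a single domain. We have

$$\frac{\partial M_h}{\partial h_i}=-2\varsigma_i\omega_i,\qquad\omega_i=\frac12\Big[\tanh\frac{\xi-\xi_{i-1}}{\sqrt2K}-\tanh\frac{\xi-\xi_i}{\sqrt2K}\Big].$$

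Introduce the clock $d\tau=[(D^*)^{1/2}+1/T]\,dt$. The measured levels and $K$ have bounded speed in $\tau$. Divide $[T,t]$ at quiet times, including the first and the last, into $O(\ell^{14})$ pieces. By (A12) this can be done so that the quiet times of each piece have $\tau$-measure at most $\ell^{-10}$.

Call a piece *good* if its ends are quiet, its active times have $\tau$-measure at most $\ell^{-8}$, and it contains no release time of the window. By (A13) there are $O(\ell^9\ln\ell)$ other pieces. Their quiet times have total $\tau$-measure $o(1)$.

On a good piece, freeze $\omega_i$ at its initial value and let $\Delta$ denote increments. Equation (5) gives

$$\int\omega_i\,\Delta M\,d\xi=\int K^2(\bar\mu_i-\bar\mu_{i-1})\,dt,\tag{A14}$$

where $\bar\mu_i$ is the mean of $\mu$ with the frozen $\mathrm{sech}^2$ weight at $\xi_i$. The exponential tails of the weights outside the window are negligible.

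We have $\int\omega_i^2d\xi=L_i+O(1)$ and $\int\omega_i\omega_{i\pm1}d\xi=O(1)$, while the other overlaps are $O(\ell^{-40})$. By Taylor's formula the left side of (A14) equals

$$-2\varsigma_iL_i\Delta h_i+O\Big(\sum_{|k-i|\le1}|\Delta h_k|\Big)+O\big(\ell^{-22}+(\Delta\tau)^2+\Delta K\big).$$

The last error sums to $O(1)$ over all good pieces.

At the quiet times of the piece, the frozen weight differs from that in (A7) by $O(\ell^{-8})$ in $L^1$. Hence $\bar\mu=\Pi/2$ at both ends of a $p$-domain, and $\bar\mu=0$ at all other interfaces, up to $O(\ell^{-8}\Omega+\varepsilon)$. By (A12) this error has time integral $o(1)$.

At active times the integrand on the right of (A14) is $O((L_iD^*)^{1/2})$. For a $p$-domain, $D^*$ can be replaced by the $D_{j'}$ of its own cell, up to negligible tails. On pieces which are not good we use the speed bounds: $(D^*/\ell)^{1/2}$ for wide domains, and $D_{j'}^{1/2}$ for a $p$-domain before release.

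Together with (A13), these estimates give on every piece

$$\Delta h_i=\frac{F_i}{L_i}+O\Big(\frac1{L_i}\sum_{|k-i|\le1}|\Delta h_k|\Big)+\rho_i,\qquad\sum_{\rm pieces}|\rho_i|\lesssim\ell^{0.96}.\tag{A15}$$

Only $\rho_i$ is present on a piece which is not good. On a good piece, $F_i=F$ for the left neighbour of a $p$-domain, $F_i=-F$ for its right neighbour, and $F_i=0$ otherwise. Here

$$F=\tfrac14\int_{\rm quiet}K^2\Pi\,dt\ge0 .$$

Let $V_i=\sum|\Delta h_i|$. Let $V^{(m)}$ be its maximum over the wide domains in plateaus with $|j'-j|\le m$. For a $p$-domain, (A15) gives

$$V_i\lesssim\frac{V_{i-1}+V_{i+1}}{\ln\ell}+\ell^{0.96}.$$

The terms $F$ all decrease $y_2-y_1$, which remains $O(\ell)$. Summing (A15) for $y_1$ and $y_2$, we find in these plateaus

$$\frac1\ell\sum F\lesssim\ell+\frac{V^{(m+1)}}\ell,\qquad\text{and hence}\qquad V^{(m)}\lesssim\ell+\frac{V^{(m+1)}}\ell .$$

Since $V^{(10)}\lesssim\ell^4$ by (A12), iteration gives $V^{(1)}\lesssim\ell$ and $\sum F\lesssim\ell^2$. Inserting this in (A15) gives three conclusions for cell $j$.

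- **(a)** The levels of types $q,s$ change by $O(\ell^{0.96})$, and that of type $p$ by $O(\ell/\ln\ell)$. Up to release, the two $r$-domains therefore keep their initial widths $r_1,r_2$ within $o(\ell)$.
- **(b)** Up to errors $o(\ell)$, $y_1$ increases and $y_2$ decreases, each by $O(\sum F/\ell)$.
- **(c)** The combination $r_1y_1+r_2y_2$ changes by $o(\ell^2)$, because by (a) the two terms $F$ cancel to leading order.

*Recovery of the a priori bounds.* Statement (a) improves (B3). We have already improved (B2), and with it the energy bound in (B1).

Let $t'$ be the last quiet time up to $t$, or $T$ if there is none. By (5) and (A13), an average of $M$ over a length $\ell^{2/3}$ in cell $j$ changes by $O(\ell^{2/3}\ln\ell)$ between $t'$ and $t$. Since $f$ is bounded, the same holds for $M$ itself.

At $t'$, $M$ is within $O(1)$ of the measured zigzag, or within $O(\ell^{0.7})$ if $t'=T$. Now take the wide levels measured at $t$, and each $p$-level at the time $t'$ of its own cell, or at release if that is earlier. If $y_1>y_2$, replace both by their mean. The resulting zigzag is within $O(\ell^{0.7})=o(b)$ of $M$. By (a) and (b) it is admissible with $d/100+o(\ell)$ in place of $d/50$. This improves (B1), so all the estimates hold up to $T_{n+1}$.

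*Time of the collapse.* Suppose $a\le\delta/10$. The initial width of a $p$-domain is then $d$ within a relative error $\delta/5+o(1)$, while $\ln\lambda>0.48$. Below, $c$ denotes small positive constants.

Let $\theta\le n-\delta$. As long as $y_2-y_1$ has decreased by less than $c\delta\ell$, we have $\Pi\le T^{-1-c\delta}$ at quiet times, so $\sum F=o(1)$. By (b) the decrease is then only $o(\ell)$, and by continuity it remains so. Hence $M=Z+o(d)$. The bound $E_j\le E_j(T)+\kappa/4$ gives energy $\sigma+o(1)$ for each interface.

Let $\theta\ge n+\delta/2$. By (b), a $p$-domain still present at a quiet time has thickness at most $(1-c\delta)\ell$. Then

$$T^{-1+c\delta}\lesssim\Pi\lesssim\Omega_j .$$

By (A12) such times have measure $o(T)$, and so do the active times. The passage from $\theta=n+\delta/2$ to $\theta=n+\delta$ takes a time $\gtrsim\delta T$. It therefore contains a quiet time at which $N_j=2$.

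At that time, and at all later quiet times, $y_1=y_2+o(1)$. By (c), their common value is given by (6) up to $o(\ell)$. Thus $M=\tilde Z+o(d)$ for $\theta\ge n+\delta$. By (A9) and the improved (B2), $E_j\le2\sigma+O(\ell^{-1/4})$ from then on. Each interface requires energy at least $\sigma-O(1/\ell)$, so each has energy $\sigma+O(\ell^{-1/4})$. This proves (ii).

Finally, $\delta=1/10$ is allowed whenever $a\le1/100$, and

$$\theta(T_{n+1})=n+1-\log_\lambda\tfrac32>n+0.15 .$$

At $T_{n+1}$, therefore, $M$ is within $O(\ell^{2/3}\ln\ell)$ of a zigzag whose levels are those of $\tilde Z$ up to $o(d)$. By (8), its deviation is at most $0.0093+o(1)$. The energy of each interface is $\sigma+O(\ell^{-1/4})$. These bounds imply the three conditions of preparedness, which proves (i). ∎
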